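\documentclass[english,12pt,a4paper]{smfart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{smfthm}
\usepackage[headings]{fullpage}
\usepackage{amssymb}

\newcommand{\Qp}{\mathbf{Q}_p}
\newcommand{\Cp}{\mathbf{C}_p}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\MM}{\mathfrak{m}}
\newcommand{\Qpbar}{\overline{\mathbf{Q}}_p}
\renewcommand{\phi}{\varphi}
\renewcommand{\geq}{\geqslant}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\Emb}{\mathrm{Emb}}
\newcommand{\afont}{\mathbf{A}}
\newcommand{\at}{\tilde{\mathbf{A}}}
\newcommand{\et}{\widetilde{\mathbf{E}}}
\newcommand{\atplus}{\tilde{\mathbf{A}}^+}
\newcommand{\etplus}{\widetilde{\mathbf{E}}^+}
\newcommand{\bdr}{\mathbf{B}_{\mathrm{dR}}}
\newcommand{\dpar}[1]{(\!( #1 )\!)}
\newcommand{\dcroc}[1]{[\![ #1 ]\!]}

\title{A short proof of Berger's theorem on lifting the field of norms}
\author{Claude}
\date{Autonomous unpublished manuscript}

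\begin{document}

\begin{abstract}
Let $K_\infty/K$ be an infinite totally ramified $p$-adic Lie extension of a $p$-adic field. Suppose that the action of $\mathrm{Gal}(K_\infty/K)$ on the field of norms lifts to characteristic $0$, together with a Frobenius map given by a power series. Berger proved that this group is then abelian, and has an injective de Rham character with nonnegative weights. In this note, we deduce his theorem from the universal property of Witt vectors, one identity between power series, and one limit in $\mathbf{B}_{\mathrm{dR}}^+$.
\end{abstract}

\maketitle

\tableofcontents

\setlength{\baselineskip}{18pt}

\section*{Introduction}

Fix a finite extension $K$ of $\Qp$, with residue field $k$ of cardinality $q$, and an infinite, totally ramified, strictly arithmetically profinite Galois extension $K_\infty/K$. The group $\Gamma_K=\Gal(K_\infty/K)$ acts on the field of norms $X_K(K_\infty)=k\dpar{\pi_K}$. Fix also a finite extension $E$ of $\Qp$ with residue field $k$, and write $\afont_K$ for the $p$-adic completion of $\OO_E\dcroc{T}[1/T]$. Following \cite{Ber14}, we call the action of $\Gamma_K$ \emph{liftable} if it comes from an $\OO_E$-linear action on $\afont_K$ that commutes with an $\OO_E$-linear lift $\phi_q$ of $x \mapsto x^q$. The purpose of this note is to give a short proof of the main result (theorem B) of ibid.

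\begin{enonce*}{Theorem A}
Suppose that the action of $\Gamma_K$ has a lift such that $\phi_q(T) \in \OO_E\dcroc{T}$. Then there exists an injective character $\eta : \Gamma_K \to \OO_E^\times$ such that, for every $\tau \in \Emb(E,\Qpbar)$, the conjugate $\tau \circ \eta$ is de Rham with weight in $\ZZ_{\geq 0}$. In particular, $\Gamma_K$ is abelian.
\end{enonce*}

In \cite{Ber14}, two successive approximation arguments place $T$ in Fontaine's ring $\atplus$. Coleman's norm operator shows that the $g(T)$ are power series, a Newton polygon provides a fixed point of $\phi_q(T)$, and a computation shows that the derivative there is nonzero. The logarithm of $\phi_q(T)$ is then constructed, and its coefficients are bounded. It is shown to converge in $\bdr^+$ at some Frobenius iterates of $T$, and a case analysis shows that one of these values is nonzero. The later accounts, in \S\S 4--5 of \cite{Ber16} (for iterated extensions) and in \S 5 of \cite{Poy22}, take the logarithm and the injectivity of $\eta$ from Lubin's theory \cite{Lub94}. The second one relies on \cite{Ber14}, and on an erratum to it, for the preliminary steps.

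We construct the same character, and up to a scalar the same periods, but we need neither the norm operator nor the theory of the logarithm. The proof has three steps.
\begin{enumerate}
\item The universal property of Witt vectors gives $\OO_E\dcroc{T} = \afont_K \cap \atplus$, so that this ring is stable under $\Gamma_K$. It also gives a translation of $T$ after which $\phi_q(T)$ and all the $g(T)$ vanish at $0$. Let $\lambda$ and $\eta(g)$ be their linear coefficients.
\item Two coefficients of the identity $\phi_q(g(T)) = g(\phi_q(T))$ show that $\eta$ is injective and that $\lambda \neq 0$.
\item If $t_n = \phi_q^n(T)/\lambda^n$, then $t_{n+1}/t_n \to 1$ and $g(t_n)/t_n \to \eta(g)$. Hence $t_n$ has a nonzero limit in $\bdr^+$, and this limit is a period of $\eta$.
\end{enumerate}

The only results that we quote are the basic properties of the field of norms, of Witt vectors and of $\bdr^+$, which are stated in \S\S \ref{fonsec}--\ref{persec}. The origins of the ideas are discussed at the end of \S \ref{proofsec}. For lifts in which $\phi_q(T)$ is not assumed to be a power series, see the recent preprints \cite{Wei26} and \cite{Yua26}.

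\section{The field of norms and its lifts}\label{fonsec}

Strictly arithmetically profinite extensions are defined in \S 1.2 of \cite{Win83}; they include all totally ramified $p$-adic Lie extensions. An element of $X_K(K_\infty)$ is a norm-compatible family $(x_F)_F$, indexed by the finite subextensions $F$ of $K_\infty/K$. Let $\etplus = \varprojlim_{x \mapsto x^p} \OO_{\Cp}/p$. This is a perfect valuation ring of rank one with residue field $\overline{k}$, and we write $\et$ for its field of fractions. We need the following facts (theorem 2.1.3 and \S 4.2 of \cite{Win83}).

\begin{theo}\label{fon}
The field $X_K(K_\infty)$ is a local field $k\dpar{\pi_K}$, whose uniformizers $\pi_K$ are the norm-compatible families of uniformizers. It has a $G_K$-equivariant $k$-linear embedding into $\et$, for which $k\dpar{\pi_K} \cap \etplus = k\dcroc{\pi_K}$.
\end{theo}

Each $F/K$ is totally ramified, so that the components of $\pi_K$ generate $K_\infty$ over $K$. Therefore, the only element of $\Gamma_K$ that fixes $\pi_K$ is $1$.

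Let $\varpi$ be a uniformizer of $E$. The elements of $\afont_K$ are the series $\sum_{i \in \ZZ} a_i T^i$ with $a_i \in \OO_E$ and $a_i \to 0$ as $i \to -\infty$. They form a discrete valuation ring with uniformizer $\varpi$, whose residue field we identify with $X_K(K_\infty)$ by $T \mapsto \pi_K$. Let $\afont_K^+ = \OO_E\dcroc{T}$.

\begin{defi}
A \emph{lift} consists of an action $f(T) \mapsto f(g(T))$ of $\Gamma_K$ on $\afont_K$ and of an endomorphism $f(T) \mapsto f(\phi_q(T))$ that commutes with it, which reduce modulo $\varpi$ to the natural action and to $x \mapsto x^q$. The lift is \emph{of finite height} if $\phi_q(T) \in \afont_K^+$.
\end{defi}

From now on, we fix a lift of finite height. Thus $\phi_q(T) \in T^q + \varpi \afont_K^+$, and $\afont_K^+$ is stable under $\phi_q$. We do not assume that it is stable under $\Gamma_K$.

\section{Witt vectors and rings of periods}\label{persec}

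If $S$ is a perfect $k$-algebra, let $W_E(S) = \OO_E \otimes_{W(k)} W(S)$. The functor $W_E$ is an equivalence from perfect $k$-algebras to $\varpi$-adically complete, torsion-free $\OO_E$-algebras with perfect reduction, and reduction modulo $\varpi$ is a quasi-inverse (see \S II.5 of \cite{Ser68}, and chapter 1 of \cite{FF18} for ramified coefficients). In particular, $x \mapsto x^q$ lifts to an automorphism $\phi_q$ of $W_E(S)$. We use this equivalence through the following well-known universal property.

\begin{lemm}\label{univ}
Let $R$ be a torsion-free $\OO_E$-algebra with an endomorphism $\phi_q$ that lifts $x \mapsto x^q$, and let $S$ be a perfect $k$-algebra. Every map of $k$-algebras $R/\varpi \to S$ has a unique lift to a map of $\OO_E$-algebras $R \to W_E(S)$ that commutes with $\phi_q$.
\end{lemm}

\begin{proof}
Let $R'$ be the $\varpi$-adic completion of $\varinjlim_{\phi_q} R$. It is torsion-free, and $R'/\varpi$ is the perfection of $R/\varpi$. The given map extends uniquely to $R'/\varpi$, and then lifts uniquely to a map $R' \to W_E(S)$, which commutes with $\phi_q$ because it does so modulo $\varpi$. This proves existence. Since $\phi_q$ is bijective on $W_E(S)$, any lift as in the statement extends to $R'$, and this proves uniqueness.
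\end{proof}

Let $\at = W_E(\et)$ and $\atplus = W_E(\etplus)$, with their $\OO_E$-linear actions of $G_K$. We have $\atplus \subset \at$ and $\atplus \cap \varpi\at = \varpi\atplus$, because $\etplus \subset \et$.

\begin{prop}\label{inter}
The inclusion $k\dpar{\pi_K} \subset \et$ lifts to an embedding $\afont_K \subset \at$ that commutes with $\phi_q$ and $G_K$, and $\afont_K^+ = \afont_K \cap \atplus$. In particular, $\afont_K^+$ is stable under $\Gamma_K$.
\end{prop}

\begin{proof}
Let $\iota : \afont_K \to \at$ be the lift given by lemma \ref{univ}. It is injective since it kills no power of $\varpi$, and $g \circ \iota = \iota \circ g$ for $g \in G_K$ by uniqueness. The lemma also gives a lift $\afont_K^+ \to \atplus$ of $k\dcroc{\pi_K} \subset \etplus$, which is the restriction of $\iota$, again by uniqueness. Hence $\afont_K^+ \subset \atplus$.

If $x \in \afont_K \setminus \afont_K^+$, then by separating the negative powers of $T$, we can write $x = y + \varpi^n z$ with $y \in \afont_K^+$, $z \in \afont_K$ and $\overline{z} \notin k\dcroc{\pi_K}$. Then $\overline{z} \notin \etplus$, so that $\varpi^n z \notin \atplus$ and $x \notin \atplus$.
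\end{proof}

We next recall the construction of $\bdr^+$ from \S 1 of \cite{Fon94}. The kernel of $\theta : W(\etplus) \to \OO_{\Cp}$ is generated by an element $\xi$ that is nonzero modulo $p$. For $h \geq 1$, the ring $B_h = W(\etplus)[1/p]/\xi^h$ is a $\Qp$-Banach algebra whose unit ball is the image of $W(\etplus)$, and $G_K$ acts on it by isometries. We give $\bdr^+ = \varprojlim_h B_h$ the inverse limit topology. It is a discrete valuation ring with residue field $B_1=\Cp$, and it contains $W(\etplus)$ and $\Qpbar$, compatibly with the action of $G_K$.

Take $\tau \in \Emb(E,\Qpbar)$. On $W(k)$, it agrees with a power $\phi^m$ of the absolute Frobenius of $W(\etplus)$, so that there is a ring homomorphism
\[ j_\tau : \atplus \to \bdr^+, \qquad e \otimes x \mapsto \tau(e) \cdot \phi^m(x). \]
This map commutes with $G_L$, where $L = K \cdot \tau(E)$.

\begin{lemm}\label{jtau}
The map $j_\tau : \afont_K^+ \to \bdr^+$ is injective, and is continuous for the $(\varpi,T)$-adic topology.
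\end{lemm}

\begin{proof}
The ring $\atplus$ is a domain that is finite over $W(\etplus)$, and $j_\tau$ is injective on $W(\etplus)$, hence on $\atplus$. The map $\atplus \to B_h$ has bounded image and kills $\omega = \phi^{-m}(\xi)^h$. Since $\overline{\omega} \neq 0$ divides a power of $\pi_K$ in $\etplus$, some power of $T$ lies in $\varpi\atplus + \omega\atplus$. This gives the continuity.
\end{proof}

Finally, let $\eta : \Gamma_K \to \OO_E^\times$ be a homomorphism. A \emph{period} of $\tau \circ \eta$ is a nonzero element $t$ of $\bdr = \mathrm{Frac}(\bdr^+)$ such that $g(t) = \tau(\eta(g)) \cdot t$ for all $g$ in an open subgroup of $G_K$. As in \cite{Ber14}, the conjugate $\tau \circ \eta$ is de Rham if it has a period, and its weight is then the valuation $r$ of this period. In that case $\eta$ is continuous, since $G_K$ acts continuously on $\mathrm{gr}^r \bdr = \Cp(r)$. Because $\bdr \otimes_{\Qp} E = \prod_\tau \bdr$, all the conjugates of $\eta$ are de Rham if and only if the $\Qp$-linear representation $E(\eta)$ is de Rham, and their weights are then its Hodge-Tate weights.

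\section{The character and its periods}\label{proofsec}

In the language of \S\S \ref{fonsec}--\ref{persec}, theorem A reads as follows.

\begin{theo}\label{main}
Given a lift of finite height, there is an injective character $\eta : \Gamma_K \to \OO_E^\times$ such that $\tau \circ \eta$ has a period in $\bdr^+$ for every $\tau \in \Emb(E,\Qpbar)$.
\end{theo}

We first choose the coordinate, then define $\eta$, and lastly construct the periods.

\begin{lemm}\label{origin}
There exists $a \in \MM_E$ such that the ideal $(T-a) \cdot \afont_K^+$ is stable under $\phi_q$ and $\Gamma_K$.
\end{lemm}

\begin{proof}
The residue map $\etplus \to \overline{k}$ induces a map $\varepsilon : \atplus \to W_E(\overline{k})$ that commutes with $\phi_q$ and $G_K$. By proposition \ref{inter}, the ideal $\afont_K^+ \cap \ker \varepsilon$ is stable under $\phi_q$ and $\Gamma_K$. The restriction of $\varepsilon$ to $\afont_K^+$ lifts $k\dcroc{\pi_K} \to k \subset \overline{k}$, so by lemma \ref{univ} it takes its values in $W_E(k) = \OO_E$. Hence $a = \varepsilon(T)$ belongs to $\MM_E$, and $\afont_K^+ \cap \ker \varepsilon = (T-a) \cdot \afont_K^+$.
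\end{proof}

We replace $T$ by $T-a$, which changes neither $\afont_K^+$ nor $\pi_K$. We can then write
\[ g(T) = T \cdot u_g \quad\text{and}\quad \phi_q(T) = T^d \cdot w, \]
with $u_g, w \in \afont_K^+$, $d \geq 1$ and $w(0) \neq 0$. Let $\eta(g) = u_g(0)$, so that $\eta : \Gamma_K \to \OO_E^\times$ is the character by which $\Gamma_K$ acts on $T\afont_K^+/T^2\afont_K^+$. Let $\lambda$ be the coefficient of $T$ in $\phi_q(T)$. We have $\lambda \in \MM_E$ since $\phi_q(T) \equiv T^q \bmod \varpi$, and $\lambda \neq 0$ if and only if $d=1$.

\begin{prop}\label{inj}
The character $\eta$ is injective, and $d=1$.
\end{prop}

\begin{proof}
Dividing $\phi_q(g(T)) = g(\phi_q(T))$ by $\phi_q(T)$, we get the following identity in $E\dcroc{T}$:
\begin{equation}\label{key}
\phi_q(u_g) = u_g^d \cdot g(w)/w.
\end{equation}
Suppose that $\eta(g)=1$ and $g \neq 1$. Since $g(\pi_K) \neq \pi_K$, we have $u_g \equiv 1 + cT^n \bmod T^{n+1}$ for some $n \geq 1$ and $c \neq 0$. Then $g(T) \equiv T$, and so $g(w)/w \equiv 1$, modulo $T^{n+1}$. The coefficients of $T^n$ in \eqref{key} now give $c\lambda^n = cd$, that is $\lambda^n = d$. This forces $\lambda \neq 0$, hence $d=1$ and $\lambda^n=1$, which contradicts $\lambda \in \MM_E$. Therefore $\eta$ is injective.

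The constant terms in \eqref{key} give $\eta(g) = \eta(g)^d$ for all $g \in \Gamma_K$. Since $\Gamma_K$ is infinite and $\eta$ is injective, we have $d=1$.
\end{proof}

\begin{proof}[Proof of theorem \ref{main}]
By proposition \ref{inj}, $\eta$ is injective and $\phi_q(T) = T \cdot w$ with $w(0) = \lambda \neq 0$. The ideal $(\varpi,T)$ of $\afont_K^+$ is stable under $\phi_q$ and contains $w$, so that $\phi_q^n(T) \in (\varpi,T)^{n+1}$ by induction. Consequently, $\phi_q^n(f) \to f(0)$ in the $(\varpi,T)$-adic topology for every $f \in \afont_K^+$.

Take $\tau \in \Emb(E,\Qpbar)$ and $L = K \cdot \tau(E)$, and let
\[ t_n = j_\tau(\phi_q^n(T)) / \tau(\lambda)^n \in \bdr^+. \]
By lemma \ref{jtau}, the $t_n$ are nonzero and, for $g \in G_L$, we have in $\bdr^+$
\begin{equation}\label{limits}
\frac{t_{n+1}}{t_n} = \frac{j_\tau(\phi_q^n(w))}{\tau(\lambda)} \longrightarrow 1
\qquad\text{and}\qquad
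\frac{g(t_n)}{t_n} = j_\tau(\phi_q^n(u_g)) \longrightarrow \tau(\eta(g)).
\end{equation}
An infinite product whose factors tend to $1$ converges in each of the ultrametric Banach algebras $B_h$, so the first limit implies that $t_n$ converges to some $t \in \bdr^+$. It also implies that $|\theta(t_{n+1}/t_n)| = 1$ for all $n$ from some $N$ on. Hence $t$ is the product of $t_N$ by a unit, and $t \neq 0$. The second limit gives $g(t) = \tau(\eta(g)) \cdot t$ for $g \in G_L$, so that $t$ is a period of $\tau \circ \eta$ in $\bdr^+$.
\end{proof}

\begin{exem}
For the cyclotomic extension of $K=E=\Qp$, with $\phi_p(T) = (1+T)^p-1$, we have $1+T = [1+\pi_K]$ in $\atplus$ and $\lambda=p$. The character $\eta$ is the cyclotomic character, and $t = \lim_n ((1+T)^{p^n}-1)/p^n = \log(1+T)$.
\end{exem}

\begin{rema}
The embedding $\afont_K \to \at$ goes back to \S A.1.3 of \cite{Fon90}, and Cais and Davis use the universal property of Witt vectors to construct lifts of fields of norms in \cite{CD15}. The equality $\afont_K^+ = \afont_K \cap \atplus$ is familiar in the cyclotomic case. For iterated extensions, stability under $\Gamma_K$ is deduced in theorem 4.3 of \cite{Ber16} from a different description of $\afont_K^+$ inside $\atplus$. Here, proposition \ref{inter} and lemma \ref{origin} take the place of lemma 3.1, proposition 4.2 and lemma 4.4 of \cite{Ber14}.
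\end{rema}

\begin{rema}
Proposition \ref{inj} is a multiplicative version of the computation in lemma 4.5 of \cite{Ber14}. That lemma compares the degrees of two leading terms. Comparing their coefficients gives the injectivity of $\eta$ as well, which is otherwise obtained from the logarithm or from proposition 1.1 of \cite{Lub94}.
\end{rema}

\begin{rema}
The sequence $\phi_q^n(T)/\lambda^n$ is due to Lubin, who shows in \cite{Lub94} that it converges, as a sequence of power series, to the logarithm of $\phi_q(T)$. The idea of using a value of this logarithm as a period is that of \cite{Ber14}; see also \cite{Spe18}, and \S 5 of \cite{Ber16} where the logarithm is written as an infinite product. The simplification here is to take the limit directly in $\bdr^+$, where \eqref{limits} gives the convergence, the nonvanishing and the Galois action at once.
\end{rema}

\end{document}
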